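\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\renewcommand{\S}{\mathbf{S}}
\newcommand{\um}{\underline{m}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Localization of ReLU networks with BV targets]
{Localization of ReLU networks with BV targets\\ {\tiny A short proof by penalization}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the $L^2$ approximation of a function of bounded variation on the
unit circle by ReLU networks with one hidden layer of prescribed width. The
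localization theorem of Avelin and Julin says that confining the weights to a
ball with radius of order $R$ raises the optimal squared error by
$O(R^{-1/9})$, uniformly in the width. We give a short and elementary proof of
this theorem, with a smaller constant and for every $R\geq 1$. The idea is to
penalize the weights and to project the residual of a penalized minimizer onto
the tangent space of the network. The theorem then reduces to one interpolation
inequality for piecewise linear functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a number of nodes $m$ and signs $a_1,\dots,a_m\in\{-1,1\}$, and let
$\sigma(t)=\max\{t,0\}$. Each choice of weights $W=(w_1,\dots,w_m)$,
$w_i\in\R^2$, defines a network on the unit circle $\S^1\subset\R^2$,
\[
  f_W(x)=\frac{1}{\sqrt m}\sum_{i=1}^m a_i\,\sigma(w_i\cdot x).
\]
Given a target $y:\S^1\to\R$ of bounded variation, the cost of $W$ is
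\[
  \Phi(W)=\|f_W-y\|_2^2=\int_{\S^1}|f_W-y|^2\,d\mu,
\]
where $\mu$ is the uniform probability measure.

The infimum of $\Phi$ need not be attained. Two nodes of opposite sign can
imitate a jump of $y$, but only in the limit where their weights diverge
\cite[Example 1.1]{AJ}. It is therefore natural to ask how much is lost by
keeping the weights bounded. Avelin and Julin answered this with their
\emph{localization theorem} \cite[Theorem 2]{AJ}, the main result of that paper.
Our purpose is to give a simpler proof of it.

We know of no earlier proof other than the one in \cite{AJ}. For continuous
targets, existence of minimizers in related classes of shallow networks is proved
in \cite{DJK,DK}, and for Lipschitz targets on an interval in \cite{JR}.
Approximation of smooth functions under a constraint on the weights is studied
in \cite{JWY,LY}. The latter papers bound the error itself. Here the error is to
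be compared with the optimum for the same width and the same signs, however large
that optimum may be.

\subsection{Statement of main results}

\subsubsection*{The Localization theorem}
As in \cite{AJ}, let
\[
  I_\pm=\{i:a_i=\pm1\},\qquad \um=\min\{\#I_+,\#I_-\},\qquad C(m)=\sqrt{m/\um},
\]
where $C(m)=\infty$ if $\um=0$. The BV-norm is also that of \cite{AJ}, and is
recalled in Section~\ref{sec:prelim}.

\begin{theorem}[Localization theorem]\label{thm:loc}
Let $y\in BV(\S^1)$ with $\|y\|_2\leq1$. For every $R\geq1$,
\[
  \min_{|W|\leq C(m)R}\|f_W-y\|_2^2
  \leq \inf_{W\in\R^{2m}}\|f_W-y\|_2^2+13500\,\|y\|_{BV}^2\,\frac{1}{R^{1/9}}.
\]
\end{theorem}

This contains \cite[Theorem 2]{AJ}, in which the last term is
$5\cdot10^4(\|y\|_{BV}^2+1)R^{-1/9}$ and
$R\geq\max\{(10\|y\|_{BV})^6,4\cdot10^7\}$. The proof also gives the slightly
better exponent $2/17$, see Remark~\ref{rem:rate}.

\subsubsection*{Localization in the path norm}
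We first measure the weights by the path norm (see e.g.\ \cite{NTS})
\[
  N(W)=\frac{1}{\sqrt m}\sum_{i=1}^m|w_i|.
\]
For this norm the estimate involves neither the width nor the signs.

\begin{theorem}\label{thm:path}
Let $y\in BV(\S^1)$ and $M=30\|y\|_{BV}$. For every $t>0$ there is
$W\in\R^{2m}$ such that
\[
  N(W)\leq M^9t^{-4}\qquad\text{and}\qquad \Phi(W)\leq\inf\Phi+14t.
\]
\end{theorem}

\subsection{Outline of the proof of Theorem~\ref{thm:loc}}

Let $W$ minimize $\Phi+2\lambda N$, and let $h$ be the projection of the residual
$y-f_W$ onto the span of the derivatives of $f_W$ with respect to its nonzero
weights. The Euler--Lagrange equation shows that $h$ has moments of size
$\lambda$ on the half circles where the nodes are active, and that
\[
  \langle h,y\rangle=\|h\|_2^2+\lambda N(W).
\]
In Section~\ref{sec:interp} we show that such an $h$ is almost orthogonal to every
BV-function. It follows that $\lambda N(W)=O(\lambda^{1/5})$, and summing over
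dyadic values of $\lambda$ gives Theorem~\ref{thm:path}. The resulting network is
admissible in Theorem~\ref{thm:loc} if $\um\leq R$. Otherwise we spread its weights
over $2\um$ nodes by random sampling.

For comparison, the proof in \cite{AJ} smooths the target, characterizes the
$L^2$-closure of the class of networks, proves regularity estimates for a minimizer
in the closure, and approximates that minimizer by difference quotients. For large
$\um$ it also needs a quantitative universal approximation theorem. None of these
steps is needed here, and no result of \cite{AJ} is assumed.

Several ideas are borrowed. From \cite{AJ} we take the splitting into a symmetric
and a linear part, the use of the Euler--Lagrange equation one sector at a time,
and the elementary bound \eqref{eq:arc}. Controlling the minimum of a penalized
problem through the penalty of its minimizers is standard in Tikhonov
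regularization, see \cite{IJT}. The sampling argument is Maurey's \cite{Pisier},
and was applied to networks by Barron \cite{Barron}. What we add is
Proposition~\ref{prop:interp} and the reduction of the theorem to it.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $x=x(\theta)=(\cos\theta,\sin\theta)$, so that $d\mu=d\theta/2\pi$ and
functions on $\S^1$ are $2\pi$-periodic functions of $\theta$. A prime denotes
$d/d\theta$. The inner product of $L^2(\mu)$ is $\langle\cdot,\cdot\rangle$. For a
vector, $|\cdot|$ is the Euclidean norm. For an arc $S$ we set $|S|=\mu(S)$, and
$\I_S$ is its indicator function.

\subsection{BV functions}
The norm on $BV(\S^1)$ is $\|y\|_{BV}=\|y\|_\infty+V_y$, where
\[
  V_y=\sup\{\langle y,\varphi'\rangle:\varphi\in C^1(\S^1),\ \|\varphi\|_\infty\leq1\}.
\]
By mollification, $|\langle y,\varphi'\rangle|\leq V_y\|\varphi\|_\infty$ also for
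Lipschitz $\varphi$. If $G:\S^1\to\R^2$ is Lipschitz, the identity
$G'\cdot x=(G\cdot x)'-G\cdot x'$ therefore gives
\begin{equation}\label{eq:bv}
  |\langle G'\cdot x,\,y\rangle|\leq\|y\|_{BV}\,\max|G|.
\end{equation}

\subsection{Linear functions on arcs}

\begin{lemma}\label{lem:arc}
Let $S$ be an arc with $|S|\leq1/2$, let $p\in\R^2$ and $\beta\geq0$. Then
\[
  \int_S(p\cdot x)^2\,d\mu\leq\min\{1,\beta|p|\}
  \qquad\text{implies}\qquad
  \int_S|p\cdot x|\,d\mu\leq\beta^{1/3}.
\]
\end{lemma}

\begin{proof}
Rotate so that $S=(-\pi|S|,\pi|S|)$. Then $\int_S\sin\theta\cos\theta\,d\mu=0$ and
$\int_S\cos^2\theta\,d\mu\geq\int_S\sin^2\theta\,d\mu$. Since
$|\sin\theta|\geq2|\theta|/\pi$ on $S$,
\begin{equation}\label{eq:arc}
  A^2:=\int_S(p\cdot x)^2\,d\mu\geq|p|^2\int_S\sin^2\theta\,d\mu\geq|p|^2|S|^3.
\end{equation}
By Cauchy--Schwarz, the hypothesis and \eqref{eq:arc},
\[
  \Big(\int_S|p\cdot x|\,d\mu\Big)^3\leq|S|^{3/2}A^3
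  \leq\beta\,|p|\,|S|^{3/2}A\leq\beta A^2\leq\beta. \qedhere
\]
\end{proof}

\section{An interpolation inequality}\label{sec:interp}

The following estimate is the core of the proof. Its constant does not depend on
the number of half circles or on how close to each other they are.

\begin{proposition}\label{prop:interp}
Let $H_1,\dots,H_n\subset\S^1$ be half circles, let $z_1,\dots,z_n\in\R^2$, and set
$h=\sum_i\I_{H_i}\,(z_i\cdot x)$. Suppose that
\begin{equation}\label{eq:moments}
  \Big|\int_{H_i}h\,x\,d\mu\Big|\leq\lambda\qquad\text{for }i=1,\dots,n.
\end{equation}
Then, for every $y\in BV(\S^1)$,
\[
  \langle h,y\rangle\leq30\,\|y\|_{BV}\,\lambda^{1/9}\,\|h\|_2^{8/9}.
\]
\end{proposition}

\begin{proof}
By homogeneity we may take $\|h\|_2=1$. We may also take $\lambda\leq1$, because
$\langle h,y\rangle\leq\|y\|_\infty$.

\subsubsection*{Setup}
Split $h=g+4\,b\cdot x$, where
\[
  g=p\cdot x,\qquad p=\sum_i\big(\I_{H_i}-\tfrac12\big)z_i,\qquad b=\frac18\sum_iz_i .
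\]
Since $p(\theta+\pi)=-p(\theta)$ a.e., the function $g$ is $\pi$-periodic. It is
thus orthogonal to $b\cdot x$, and $\|g\|_2\leq1$. The Lipschitz function
$G(\theta)=\int_{(\theta,\theta+\pi)}g\,x\,d\mu$ satisfies
\begin{equation}\label{eq:G}
  G(\theta+\pi)=-G(\theta)\qquad\text{and}\qquad G'=-\frac1\pi\,g\,x .
\end{equation}
Hence $h=-\pi\,G'\cdot x+4\,b\cdot x$, and \eqref{eq:bv} gives
\begin{equation}\label{eq:goal}
  \langle h,y\rangle\leq\big(\pi\max|G|+4|b|\big)\|y\|_{BV}.
\end{equation}
It remains to bound $b$ and $G$.

Write $H_i=(\alpha_i,\alpha_i+\pi)$. As $\int_{H_i}4(b\cdot x)\,x\,d\mu=b$, the
assumption \eqref{eq:moments} reads
\begin{equation}\label{eq:ends}
  |G(\alpha_i)+b|=|G(\alpha_i+\pi)-b|\leq\lambda .
\end{equation}
List the distinct endpoints of the $H_i$ in counterclockwise order as
$\theta_1,\dots,\theta_K$, with indices modulo $K$. Each sector
$S_k=(\theta_k,\theta_{k+1})$ has $|S_k|\leq1/2$, and $p$ takes a constant value
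$p_k$ on it. By \eqref{eq:G},
\[
  p_k\cdot\big(G(\theta_k)-G(\theta_{k+1})\big)=2\int_{S_k}g^2\,d\mu,
  \qquad
  \max_{\overline{S_k}}|G-G(\theta_k)|\leq2\int_{S_k}|g|\,d\mu .
\]
Since $\|g\|_2\leq1$, Lemma~\ref{lem:arc} shows that for any $\beta\geq0$
\begin{equation}\label{eq:sector}
  p_k\cdot\big(G(\theta_k)-G(\theta_{k+1})\big)\leq2\beta|p_k|
  \quad\Longrightarrow\quad
  \max_{\overline{S_k}}|G-G(\theta_k)|\leq2\beta^{1/3}.
\end{equation}
We use this implication twice.

\subsubsection*{The linear part}
We claim that
\begin{equation}\label{eq:b}
  |b|\leq2\lambda^{1/3}.
\end{equation}
If some $\theta_k$ is both a left endpoint $\alpha_i$ and a right endpoint
$\alpha_j+\pi$, then $|b|\leq\lambda$ by \eqref{eq:ends}. Otherwise put $\eps_k=1$
if $\theta_k$ is a left endpoint and $\eps_k=-1$ if it is a right endpoint, so that
$|G(\theta_k)+\eps_kb|\leq\lambda$ for all $k$. The $i$-th term of $p$ jumps by $z_i$
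at $\alpha_i$ and by $-z_i$ at $\alpha_i+\pi$. Summation by parts gives
\[
  \sum_k(\eps_k-\eps_{k+1})\,p_k\cdot b
  =\sum_k\eps_k\,(p_k-p_{k-1})\cdot b
  =2\sum_iz_i\cdot b=16|b|^2\geq0 .
\]
Both signs occur among the $\eps_k$. Hence there is a $k$ with
$\eps_k\neq\eps_{k+1}$ and $(\eps_k-\eps_{k+1})\,p_k\cdot b\geq0$. For this $k$,
\[
  p_k\cdot\big(G(\theta_k)-G(\theta_{k+1})\big)
  \leq2\lambda|p_k|-(\eps_k-\eps_{k+1})\,p_k\cdot b\leq2\lambda|p_k| .
\]
So \eqref{eq:sector} applies with $\beta=\lambda$, and \eqref{eq:b} follows from
\[
  2|b|=|(\eps_k-\eps_{k+1})\,b|\leq2\lambda+|G(\theta_k)-G(\theta_{k+1})|
  \leq2\lambda+2\lambda^{1/3}.
\]

\subsubsection*{The symmetric part}
By \eqref{eq:ends} and \eqref{eq:b} we have $|G(\theta_k)|\leq3\lambda^{1/3}$ for all
$k$. Thus \eqref{eq:sector} applies on every sector with $\beta=3\lambda^{1/3}$, and
\[
  \max|G|\leq3\lambda^{1/3}+2\cdot3^{1/3}\lambda^{1/9}\leq6\lambda^{1/9}.
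\]
Inserting this and \eqref{eq:b} in \eqref{eq:goal} finishes the proof, since
$6\pi+8<30$.
\end{proof}

\section{The Localization theorem}

Throughout this section $y\in BV(\S^1)$ and $M=30\|y\|_{BV}$. We assume $M>0$, as
otherwise $W=0$ proves both theorems. For $\lambda>0$ let
\begin{equation}\label{eq:pen}
  P(\lambda)=\min_{W\in\R^{2m}}\big(\Phi(W)+2\lambda N(W)\big).
\end{equation}
The minimum exists because the penalized cost is continuous and coercive. We begin
with an a priori bound for the minimizers.

\begin{lemma}\label{lem:apriori}
Every minimizer $W$ of \eqref{eq:pen} satisfies $\lambda N(W)\leq(M^9\lambda)^{1/5}$.
\end{lemma}

\begin{proof}
We may assume $W\neq0$. Let $i$ range over the indices with $w_i\neq0$, and set
$H_i=\{x\in\S^1:w_i\cdot x>0\}$ and $r=y-f_W$. The map $w\mapsto\sigma(w\cdot x)$ is
$1$-Lipschitz, and for all but two points $x$ it has gradient $\I_{H_i}(x)\,x$ at
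$w_i$. We may thus differentiate the penalized cost in $w_i$ under the integral
sign, which gives the Euler--Lagrange equation
\begin{equation}\label{eq:EL}
  \int_{H_i}r\,x\,d\mu=\lambda\,a_i\frac{w_i}{|w_i|}.
\end{equation}
Taking the scalar product with $a_iw_i/\sqrt m$ and summing over $i$, we get
$\langle r,f_W\rangle=\lambda N(W)$.

Let $h$ be the orthogonal projection of $r$ onto the finite dimensional space
\[
  T=\Big\{\sum_i\I_{H_i}\,(z_i\cdot x):z_i\in\R^2\Big\}\subset L^2(\mu).
\]
Both components of $\I_{H_i}\,x$ lie in $T$. So \eqref{eq:EL} holds with $h$ in place
of $r$, and $h$ satisfies \eqref{eq:moments}. Since also $f_W\in T$,
\[
  X:=\langle h,y\rangle=\langle h,r\rangle+\langle h,f_W\rangle=\|h\|_2^2+\lambda N(W).
\]
In particular $\|h\|_2^2\leq X$, and Proposition~\ref{prop:interp} yields
$X\leq M\lambda^{1/9}X^{4/9}$. Therefore $\lambda N(W)\leq X\leq(M^9\lambda)^{1/5}$.
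\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:path}}]
For $k\geq0$ let $\lambda_k=2^{-k}t^5M^{-9}$, and let $W_k$ be a minimizer for
$P(\lambda_k)$. Lemma~\ref{lem:apriori} gives $\lambda_kN(W_k)\leq2^{-k/5}t$. In
particular $N(W_0)\leq M^9t^{-4}$. For $k\geq1$ we use $W_k$ as a competitor for
$\lambda_{k-1}=2\lambda_k$ and obtain
\[
  P(\lambda_{k-1})-P(\lambda_k)\leq2\lambda_kN(W_k)\leq2\cdot2^{-k/5}\,t .
\]
Moreover $P(\lambda_k)\to\inf\Phi$, because
$\inf\Phi\leq P(\lambda_k)\leq\Phi(W)+2\lambda_kN(W)$ for each fixed $W$. Summing over
$k\geq1$ we conclude that
\[
  \Phi(W_0)\leq P(\lambda_0)\leq\inf\Phi+\frac{2t}{2^{1/5}-1}\leq\inf\Phi+14t. \qedhere
\]
\end{proof}

To pass from the path norm to the Euclidean norm when $\um$ is large, we use
Maurey's argument \cite{Pisier}, separately for the two signs.

\begin{lemma}\label{lem:maurey}
Let $\um\geq1$. For every $W\in\R^{2m}$ there is $\widetilde W\in\R^{2m}$ with
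\[
  |\widetilde W|\leq C(m)N(W)\qquad\text{and}\qquad
  \Phi(\widetilde W)\leq\Phi(W)+\frac{N(W)^2}{\um}.
\]
\end{lemma}

\begin{proof}
Let $s_\pm=\sum_{i\in I_\pm}|w_i|$. For each sign with $s_\pm>0$, select $\um$ indices
$j\in I_\pm$. Independently for all selected $j$, set
\[
  \widetilde w_j=\frac{s_\pm}{\um}\,\frac{w_i}{|w_i|}
  \quad\text{with probability }\frac{|w_i|}{s_\pm}\qquad(i\in I_\pm,\ w_i\neq0).
\]
Set all other weights to zero. Every outcome satisfies
\[
  |\widetilde W|^2=\frac{s_+^2+s_-^2}{\um}\leq\frac{m}{\um}N(W)^2 .
\]
By the homogeneity of $\sigma$ we have $\E f_{\widetilde W}(x)=f_W(x)$. The terms of
$f_{\widetilde W}(x)$ are independent, and the $j$-th is at most
$|\widetilde w_j|/\sqrt m$ in absolute value. Hence
$\operatorname{Var}f_{\widetilde W}(x)\leq|\widetilde W|^2/m$ and
\[
  \E\,\Phi(\widetilde W)=\Phi(W)+\int_{\S^1}\operatorname{Var}f_{\widetilde W}(x)\,d\mu
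  \leq\Phi(W)+\frac{N(W)^2}{\um}.
\]
At least one outcome has cost no larger than this mean.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:loc}}]
If $\um=0$ there is no constraint. The minimum is then attained, since all nodes
have the same sign and so $\|f_W\|_2^2\geq|W|^2/(4m)$.

Let $\um\geq1$ and $t=M^2R^{-1/9}$, so that the error term in the theorem is $15t$.
If $t\geq1$ we take $W=0$, for which $\Phi(0)=\|y\|_2^2\leq t$. If $t<1$,
Theorem~\ref{thm:path} provides $W$ with
\[
  \Phi(W)\leq\inf\Phi+14t\qquad\text{and}\qquad
  N(W)\leq M^9t^{-4}=\sqrt{tR}\leq\sqrt R .
\]
When $\um\leq R$, this $W$ is admissible:
\[
  |W|\leq\sqrt m\,N(W)=C(m)\sqrt{\um}\,N(W)\leq C(m)R .
\]
When $\um>R$, Lemma~\ref{lem:maurey} gives $\widetilde W$ with
$|\widetilde W|\leq C(m)\sqrt R\leq C(m)R$ and
\[
  \Phi(\widetilde W)\leq\Phi(W)+\frac{tR}{\um}\leq\inf\Phi+15t. \qedhere
\]
\end{proof}

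\begin{remark}\label{rem:rate}
The value of $t$ above was chosen to match \cite{AJ}. For $R\geq M$ one can instead
take $t=M^2(M/R)^{2/17}$. Then $L=M^9t^{-4}$ satisfies $L\leq R$ and $L^4/R^2=t$.
Separating the two cases at $\um=R^2/L^2$, the same argument gives
\[
  \min_{|W|\leq C(m)R}\Phi(W)\leq\inf\Phi+15M^2\Big(\frac MR\Big)^{2/17}
\]
with no condition on $\|y\|_2$. We do not claim that this exponent is optimal.
\end{remark}

\end{document}
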